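# Sharp reconstruction of Sturmian words from their open and closed prefixes

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Luca, Fici and Zamboni proved that a Sturmian word is determined, among Sturmian words and up to renaming letters, by the sequence recording which of its prefixes are closed. We prove that any tail of this sequence suffices whenever the slope satisfies $q^2\|q\alpha\|\to\infty$, and that this condition is sharp. We characterize the Sturmian words that the sequence determines among all binary words, and those that it determines among all words. On larger alphabets, reconstruction extends to aperiodic standard episturmian words but fails for general Arnoux–Rauzy words.

## 1. Introduction

A nonempty finite word is *closed* if some word, possibly empty, occurs in it exactly twice, as a prefix and as a suffix. For an infinite word $x$, the $n$-th term $\mathrm{oc}(x)(n)$ of its *oc-sequence* is $1$ if the prefix of length $n\ge1$ is closed, and $0$ otherwise.

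We write $x\sim y$ if $x$ and $y$ differ by a renaming of letters. The shift is denoted by $T$, and the distance to the nearest integer by $\|\cdot\|$. Sturmian words are infinite words over $\{a,b\}$, and the *slope* is the frequency of $b$. All new results below concern infinite words.

### Previous results

The main theorem of De Luca, Fici and Zamboni [3], first obtained in [2], is that

$$x,y\text{ Sturmian and }\mathrm{oc}(x)=\mathrm{oc}(y)\quad\Longrightarrow\quad x\sim y.$$

They prove the same for finite factors of Sturmian words, and show that no larger binary factorial language has this property. They also compute the oc-sequences of *standard* Sturmian words. Their characterization of these sequences implies that a standard Sturmian word is determined among all binary words.

Later, Jahannia, Mohammad-noori, Rampersad and Stipulanti [8] computed the oc-sequences of the $m$-bonacci words, and Parshina and Zamboni [10] counted the closed factors of Arnoux–Rauzy words. I know of no reconstruction theorem stronger than those of [3].

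### New results

For almost every slope, an arbitrarily long initial part of the oc-sequence can be discarded. Consider the condition

$$\lim_{q\to\infty}q^2\|q\alpha\|=\infty. \tag{Dio}$$

It holds for every irrational number of irrationality exponent less than $3$. In particular, it holds for almost every $\alpha$ and, by Roth's theorem, for every algebraic irrational.

**Theorem A.** *Let $x,y$ be Sturmian words, at least one of which has a slope satisfying (Dio), and let $h\ge0$. If $\mathrm{oc}(x)(n)=\mathrm{oc}(y)(n+h)$ for all large $n$, then $x\sim T^hy$. In particular, if the two oc-sequences differ in only finitely many places, then $x\sim y$.*

*The hypothesis is sharp in two senses.*

1. *For every $D$ there are Sturmian words $x\not\sim y$ whose oc-sequences differ in finitely many places and whose slopes both satisfy $\liminf q^2\|q\alpha\|\ge D$.*
2. *There are two Sturmian words whose oc-sequences differ in exactly one place.*

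The proof uses a description of all Sturmian oc-sequences. A *parameter sequence* is a sequence $(j_k,m_k,\sigma_k)_{k\ge0}$ with integers $j_k,m_k\ge1$ and signs $\sigma_k=\pm1$. Put $p_0=1$, $H_0=t_0=j_0$, and

$$
\begin{aligned}
s_k&=m_kH_k, & p_{k+1}&=p_k+s_k,\\
H_{k+1}&=j_{k+1}p_{k+1}+\sigma_kH_k,\qquad & t_{k+1}&=\min(j_{k+1}p_{k+1},\,H_{k+1}).
\end{aligned}\tag{1}
$$

Also put

$$\ell_k=t_0+\dots+t_k-1,\qquad \mu_k=\min(m_k,\,m_k+\sigma_k),$$

and define morphisms

$$\tau_k:\quad a\mapsto a(a^{j_k-1}b)^{m_k},\qquad b\mapsto a(a^{j_k-1}b)^{m_k+\sigma_k}.$$

**Theorem B.** *The formula $w=\lim_k\tau_0\tau_1\cdots\tau_k(a)$ defines a bijection from parameter sequences to Sturmian words beginning with $a$, and*

$$\mathrm{oc}(w)=\prod_{k\ge0}1^{t_k}0^{s_k}.$$

Next we decide exactly when the assumption that the unknown word is Sturmian can be dropped. Say that $w$ is *determined* in a class of infinite words if every $x$ in the class with $\mathrm{oc}(x)=\mathrm{oc}(w)$ satisfies $x\sim w$.

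**Theorem C.** *Let $w$ be the Sturmian word with parameters $(j_k,m_k,\sigma_k)$.*

1. *It is determined among all binary words if and only if $m_k=1$ for infinitely many $k$ and, for every $k$, either $H_k=1$ or $\mu_kH_k\le\ell_k+1$.*
2. *It is determined among all words over all alphabets if and only if $m_k=1$ for infinitely many $k$ and $\mu_kH_k\le\ell_k$ for every $k$.*

The standard words, treated in [3], are the case where every $\mu_k$ is $0$. There is only one standard word of each slope, whereas Theorem C gives the following.

**Corollary.** *All but countably many of the continuum many Sturmian words of the Fibonacci slope $(3-\sqrt5)/2$ are determined among all binary words. The fixed point of $a\mapsto aabab$, $b\mapsto aab$ is one of the exceptions.*

Finally, we consider larger alphabets.

**Theorem D.**

1. *Let $w$ be an aperiodic standard episturmian word with directive word $\delta_0\delta_1\cdots$. Let $G$ be the graph on its letters whose edges are the pairs $\{\delta_n,\delta_{n+1}\}$ with $\delta_n\ne\delta_{n+1}$. The words with oc-sequence $\mathrm{oc}(w)$ are exactly the letter-to-letter images $f(w)$, where $f$ is a proper colouring of $G$.*
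2. *On every finite alphabet with at least three letters, there are continuum many pairwise non-isomorphic Arnoux–Rauzy words with the same oc-sequence.*

Thus the word $w$ of part 1 is determined among all words containing at least as many distinct letters as $w$. It is determined among all words exactly when $G$ is complete. This holds for the Tribonacci word, but not for the $m$-bonacci words with $m\ge4$.

The expansion in Theorem B is an instance of Durand's derivation by return words [5]. It is related to the Ostrowski-type expansions that Berthé, Holton and Zamboni [1] used to study initial powers.

## 2. Records and marked morphisms

Positions in a word start at $0$, and $x[i,j)=x_i\cdots x_{j-1}$. The longest common prefix of $x$ and $y$ is $x\wedge y$. For $p\ge1$ put

$$\lambda_x(p)=|x\wedge T^px|.$$

If $\lambda_x$ is bounded or takes the value $\infty$, then $\mathrm{oc}(x)$ is eventually constant. Otherwise we define the *records* $(p_k,\ell_k)$ of $x$ by

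$$p_0=1,\qquad \ell_k=\lambda_x(p_k),\qquad p_{k+1}=\min\{p:\lambda_x(p)>\ell_k\},$$

and set $\ell_{-1}=-1$. For Sturmian words, these will turn out to be the numbers $p_k,\ell_k$ of the introduction.

**Lemma 1.** *We have $\mathrm{oc}(x)=\prod_{k\ge0}1^{\ell_k-\ell_{k-1}}0^{p_{k+1}-p_k}$. Hence the records and the oc-sequence determine each other.*

*Proof.* The closed prefixes are those that end with the second occurrence of $x[0,n)$ for some $n\ge0$. For $\ell_{k-1}<n\le\ell_k$, this occurrence starts at $p_k$. So the lengths of the closed prefixes fill the intervals $(p_k+\ell_{k-1},\,p_k+\ell_k]$. ∎

Let $\phi$ be a nonerasing morphism. The *cut points* of $\phi(z)$ are the positions $|\phi(z[0,i))|$ for $i\ge0$. Call $\phi$ *$(v,c)$-marked* if both of the following hold:

- for every infinite word $z$, the word $v$ occurs in $\phi(z)$ exactly at the cut points;
- $|\phi(z)\wedge\phi(z')|=|\phi(z\wedge z')|+c$ for all distinct infinite words $z,z'$.

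Note that $c\ge|v|$. The identity is $(\varepsilon,0)$-marked.

**Lemma 2.** *Let $\phi$ be $(v,c)$-marked. Let $w=\phi(z)$, where $z$ begins with $a^j$, $j\ge1$, followed by a letter other than $a$. Put $p=|\phi(a)|$ and $\ell=(j-1)p+c$, and write $w[0,\ell+1)=u\xi$ with $\xi$ a letter.*

1. *The least positive position at which $\lambda_w\ge|v|$ is $p$, and $\lambda_w(p)=\ell$.*
2. *An infinite word $\phi(z')$ begins with $u$ if and only if $z'$ begins with $a^{j-1}$. It begins with $u\xi$ if and only if $z'$ begins with $a^j$.*
3. *Let $\tau$ be a nonerasing morphism such that $a^j$ occurs in every infinite word $\tau(z')$ exactly at the cut points. Suppose that $\tau(z')\wedge\tau(z'')$ is a fixed word $Q$ whenever $z',z''$ have different first letters. Then $\phi\tau$ is $(u\xi,\,c+|\phi(Q)|)$-marked.*

*Proof.* The first positive cut point is $p$, and $z\wedge Tz=a^{j-1}$. This gives part 1. Part 2 follows from $|\phi(z')\wedge w|=|\phi(z'\wedge z)|+c$.

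For part 3, the word $v$ is a prefix of $u\xi$, so $u\xi$ can occur only at cut points of $\phi$. By part 2, it occurs exactly at those that are cut points of $\phi\tau$. The second requirement follows from $\tau(z')\wedge\tau(z'')=\tau(z'\wedge z'')Q$ for $z'\ne z''$. ∎

For a letter $e$, let $L_e$ and $R_e$ be the morphisms that fix $e$ and send each other letter $e'$ to $ee'$ and $e'e$, respectively. On $\{a,b\}$, put $L=L_a$ and $R=R_b$, and let $E$ exchange the letters. Then $L_b=ELE$.

Given a product $\phi$ of these morphisms, let $\hat\phi$ be obtained by replacing every $R_e$ by $L_e$. We need the following standard conjugacy fact.

**Lemma 3.** *There is a word $S$ such that $\hat\phi(z)=S\phi(z)$ for every infinite word $z$.*

*Proof.* We have $L_e(z)=eR_e(z)$. If $S_1$ and $S_2$ work for $\phi_1$ and $\phi_2$, then $\hat\phi_1(S_2)S_1$ works for $\phi_1\phi_2$. ∎

## 3. Proof of Theorem B

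We use the following facts from [9, Chapter 2].

- The Sturmian words are the aperiodic balanced binary words.
- The morphisms $L,R,E$ map Sturmian words to Sturmian words.
- If $L(z)$ is Sturmian, or if $z$ begins with $a$ and $R(z)$ is Sturmian, then $z$ is Sturmian.

A direct calculation gives

$$
\tau_k=\begin{cases}L^{j_k-1}R^{\mu_k}L&\text{if }\sigma_k=+1,\\ L^{j_k-1}R^{\mu_k}LE&\text{if }\sigma_k=-1.\end{cases}\tag{2}
$$

**Every Sturmian word beginning with $a$ arises.** Suppose $w$ begins with $a^jb$, where $j\ge1$. By balance, every $b$ is preceded by $a^{j-1}$. Hence $w=L^{j-1}(z)$ for a Sturmian word $z$ beginning with $ab$.

The number of $b$'s between consecutive $a$'s of $z$ takes exactly two values, which differ by one. Call the first value that occurs $m\ge1$, and the other $m+\sigma$. With $(j_0,m_0,\sigma_0)=(j,m,\sigma)$ we get $w=\tau_0(w')$, where $w'$ begins with $a$. By (2), $w'$ is Sturmian, so we can iterate.

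**The records.** Take any parameter sequence. Put $\phi_k=\tau_0\cdots\tau_{k-1}$ and

$$A_k=\phi_k(a),\qquad B_k=\phi_k(b),\qquad W_k=A_k^{j_k-1}B_k.$$

Then

$$A_{k+1}=A_kW_k^{m_k},\qquad B_{k+1}=A_kW_k^{m_k+\sigma_k}.\tag{3}$$

So $w=\lim A_k$ exists, and $w=\phi_k(w^{(k)})$, where $w^{(k)}$ is given by the parameters from index $k$ on and begins with $a^{j_k}b$. Comparing (1) and (3) gives

$$|A_k|=p_k,\qquad |W_k|=H_k,\qquad t_k=(j_k-1)p_k+\min(|A_k|,|B_k|).$$

We claim that

$$\phi_k\text{ is }\bigl(w[0,\ell_{k-1}+1),\,c_k\bigr)\text{-marked, where }c_k=\ell_{k-1}+\min(|A_k|,|B_k|).\tag{4}$$

This holds for $k=0$. Assume it for $k$ and write $j=j_k$. Since $(j-1)p_k+c_k=\ell_k$, Lemma 2(1) shows that the $k$-th record of $w$ is $(p_k,\ell_k)$.

Every infinite word $\tau_k(z)$ begins with $a^j$. For each $n\ge0$, the word $a(a^{j-1}b)^na^j$ contains $a^j$ only as a prefix and as a suffix. Thus $a^j$ occurs in $\tau_k(z)$ exactly at the cut points. If $z,z'$ have different first letters, then

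$$\tau_k(z)\wedge\tau_k(z')=Q:=a(a^{j-1}b)^{\mu_k}a^{j-1}.$$

Since $c_k+|\phi_k(Q)|=\ell_k+p_k+\mu_kH_k=c_{k+1}$, Lemma 2(3) proves (4) for $k+1$.

Lemma 1 now gives the formula for $\mathrm{oc}(w)$. As $\lambda_w$ is finite and unbounded, $w$ is recurrent and not periodic, hence aperiodic. Each $A_k$ is balanced by (2). Therefore $w$ is Sturmian.

**Injectivity.** We have $0<H_k\le s_k<p_{k+1}$, and

$$
\begin{array}{lll}
\sigma_k=+1:& t_{k+1}=j_{k+1}p_{k+1},& H_{k+1}=t_{k+1}+H_k,\\
\sigma_k=-1:& t_{k+1}=j_{k+1}p_{k+1}-H_k,\quad& H_{k+1}=t_{k+1}.
\end{array}\tag{5}
$$

Consequently

$$j_k=\lceil t_k/p_k\rceil,\qquad \sigma_k=+1\iff p_{k+1}\mid t_{k+1}.\tag{6}$$

Together with (1), this recovers all parameters from $\mathrm{oc}(w)$. ∎

We record three consequences for later use.

**Lemma 4.** *For every $k\ge0$:*

1. *$\gcd(p_k,H_k)=\gcd(p_{k+1},H_k)=1$;*
2. *$t_k\le H_k<2t_k$ and $t_{k+1}\ge p_k$;*
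3. *$H_k\le\ell_k+1$, and $H_k\le\ell_k$ if $k\ge1$ and $\sigma_0=-1$;*
4. *$\ell_k+2\le p_k+H_k$.*

*Proof.* Part 1 follows by induction from (1). Part 2 follows from (5) and $p_{k+1}\ge p_k+H_k$. For part 3, use $H_0=\ell_0+1$ and $H_{k+1}\le H_k+t_{k+1}$, noting that $H_1=t_1\le\ell_1$ when $\sigma_0=-1$. For part 4, the inequalities $t_i\le H_i\le s_i$ give

$$\ell_k+1\le s_0+\dots+s_{k-1}+H_k=p_k-1+H_k.\qquad∎$$

Next, write $w[0,\ell_k+1)=u\xi$, and let $\eta$ be the letter other than $\xi$. Apply Lemma 2(2) to $\phi_k$ and a word beginning with $a^{j_k-1}ba^{j_k-1}$. Its image begins both with $W_ku$ and with $u\eta$. Hence

$$W_ku\text{ begins with }u\eta.\tag{7}$$

Finally, we can read off the slope. Using (2) and $L_b=ELE$, and cancelling all factors $E^2$, write

$$\hat\tau_0\hat\tau_1\cdots=L^{d_0}EL^{d_1}E\cdots\qquad(d_0\ge0,\ \ d_i\ge1\text{ for }i\ge1).\tag{8}$$

The right side generates the standard word of slope $[0;d_0+1,d_1,d_2,\dots]$, see [9]. Since $\phi_k$ and $\hat\phi_k$ have the same incidence matrix, this is also the slope of $w$.

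## 4. Proof of Theorem A

**Lemma 5.** *If the slope $\alpha$ of $w$ satisfies (Dio), then $t_k=o(p_k^2)$ and $s_k=o(t_k^2)$.*

*Proof.* Let $U,V$ be words whose vectors of letter counts have determinant $\pm1$. Let $X$ be a nonempty product of $r$ copies of $V$ and at least $nr$ copies of $U$. Then

$$n|U|\cdot\left|\,|U|\frac{|X|_b}{|X|}-|U|_b\right|=\frac{n|U|\,r}{|X|}\le1.$$

By (2) and (3), this applies to both $X=A_{k+1}$ and $X=B_{k+1}$, with either choice

$$(U,V,n)=(A_k,B_k,j_k-1)\quad\text{or}\quad(W_k,A_k,m_k-1).$$

The word $w$ is a concatenation of the blocks $A_{k+1}$ and $B_{k+1}$, so $\alpha$ lies between the two values of $|X|_b/|X|$. Therefore

$$(j_k-1)\,p_k\|p_k\alpha\|\le1,\qquad (m_k-1)\,H_k\|H_k\alpha\|\le1.$$

Both $p_k$ and $H_k$ tend to infinity, so (Dio) gives $j_k=o(p_k)$ and $m_k=o(H_k)$. The lemma follows from $t_k\le j_kp_k$, $s_k=m_kH_k$ and $H_k<2t_k$. ∎

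Let $x,y,h$ be as in the theorem. Exchanging letters preserves (Dio), so we may assume that both words begin with $a$. Primes will denote the data of $y$.

After shifting the indices for $y$, we have, for all large $k$,

$$t'_k=t_k,\qquad s'_k=s_k,\qquad p'_k+\ell'_k=p_k+\ell_k+h.$$

Thus $p'_k=p_k+C$ for a constant $C$. By Lemma 5 and (6), both $j_k$ and $j'_k$ are $o(p_k)$. Moreover, $s_k$ is a common multiple of $H_k$ and $H'_k$, so

$$\gamma_k:=\gcd(H_k,H'_k)\ \ge\ \frac{H_kH'_k}{s_k}\ \ge\ \frac{t_k^2}{s_k}\ \longrightarrow\ \infty.\tag{9}$$

**Step 1: $C=0$.** This step does not involve $h$ and is symmetric in $x$ and $y$. So suppose for a contradiction that $C>0$.

Write $p=p_{k+1}$, $j=j_{k+1}$ and $j'=j'_{k+1}$. For large $k$,

$$0<j'C<p/2,\qquad 0<H_k,H'_k\le s_k<p.$$

We compare the two expressions for $t_{k+1}$ given by (5), according to the *type* $(\sigma_k,\sigma'_k)$ of $k$.

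*Type $(+,+)$.* Here $jp=j'(p+C)$, so $p$ divides $j'C$. This is impossible.

*Type $(-,+)$.* Here $H_k+j'C=(j-j')p$. The left side lies in $(0,3p/2)$, so it equals $p$. Then $H_k>p/2$, which forces $s_k=H_k$ and hence $p_k=j'C$. By (5) and Lemma 4(1),

$$\gamma_{k+1}=\gcd(j'p'_{k+1},H'_k)=\gcd(j',H'_k).$$

Since $j'\mid p_k$ and $H'_k\mid s_k=H_k$, this divides $\gcd(p_k,H_k)=1$. By (9), this type does not occur for large $k$.

*Type $(+,-)$.* Here $H'_k-j'C$ is a multiple of $p$ of absolute value less than $p$. Thus $H'_k=j'C$ and $j=j'$. Now $H'_{k+1}=jp$ and $H_{k+1}=jp+H_k$. As $j\mid H'_k$, we obtain

$$\gamma_{k+1}=\gcd(j,H_k)\le\gamma_k.\tag{10}$$

Also $H_{k+1}-H'_{k+1}=H_k<H_{k+1}/2$, so

$$0\le H_{k+1}-H'_{k+1}<p_{k+2}/2.\tag{11}$$

*Type $(-,-)$.* Here $H_{k+1}=H'_{k+1}$, so (11) holds again. In addition,

$$p\ \text{ divides }\ H_k-H'_k+j'C.\tag{12}$$

Only the last two types remain, so (11) holds for all large $k$. Applied at index $k-1$, it gives $0<H_k-H'_k+j'C<p$, which rules out (12). Hence every large $k$ has type $(+,-)$. Then (10) contradicts (9). So $C=0$.

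**Step 2: the parameters eventually agree.** By (6), $j_k=j'_k$ and $\sigma_k=\sigma'_k$ for large $k$. Therefore

$$H_{k+1}-H'_{k+1}=\sigma_k(H_k-H'_k).$$

Thus $|H_k-H'_k|$ is eventually constant. It is divisible by $\gamma_k$, which tends to infinity, so it is zero. It follows that $m_k=m'_k$ for large $k$.

**Step 3: recovering the beginning.** Fix a large $k$. By Step 2, $x=\phi(z)$ and $y=\phi'(z)$ for the same word $z$, where $\phi=\phi_k$ and $\phi'=\phi'_k$. By (3), the two morphisms have the same image lengths, namely $p_k$ and $p_k+\sigma_{k-1}H_{k-1}$. By (4), their marking constants satisfy $c'=c+h$.

A product $\psi$ of $L$ and $E$ is determined by the pair $(|\psi(a)|,|\psi(b)|)$, up to replacing $\psi$ by $E\psi$. Indeed, if no $L$ occurs, then $\psi$ is the identity or $E$, and the pair is $(1,1)$. Otherwise $\psi=\psi_1L$ or $\psi=\psi_1LE$. If $\psi_1$ has the pair $(n,n')$, then $\psi$ has $(n,n+n')$ or $(n+n',n)$, respectively. So the pair of $\psi$ determines which case holds and the pair of $\psi_1$, and induction applies.

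After exchanging the letters of $y$ if necessary, we therefore have $\hat\phi=\hat\phi'$. Lemma 3 gives words $S,S'$ with

$$S\phi(\zeta)=S'\phi'(\zeta)\quad\text{for every infinite word }\zeta.$$

Comparing the common prefixes for two words $\zeta$ with different first letters gives $|S|+c=|S'|+c'$. Thus $|S|=|S'|+h$. Taking $\zeta=z$ gives $Sx=S'y$, so $x=T^hy$.

**Sharpness, part 1.** We may assume that $D\ge2$ is an integer. Let the first triple of $x$ be $(D^2+D,1,+1)$. Let the first two triples of $y$ be $(D,1,-1)$ and $(D,1,+1)$, indexed by $-1$ and $0$. Then

$$H_0=D^2+D,\qquad H'_0=D^2,\qquad p_1=p'_1=D^2+D+1.$$

For $k\ge1$, choose

$$j_k=j'_k=D,\qquad m_k=H'_k/D,\qquad m'_k=H_k/D,\qquad \sigma_k=\sigma'_k=+1.$$

By induction, $p_k=p'_k$, and $H_k=H'_k+D$ is a multiple of $D$. For $k\ge1$, both words have $t_k=Dp_k$ and $s_k=H_kH'_k/D$. Hence, for a common sequence $Z$,

$$\mathrm{oc}(x)=1^{D^2+D}0^{D^2+D}Z,\qquad \mathrm{oc}(y)=1^D0^D1^{D^2}0^{D^2}Z.$$

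These sequences are distinct, so $x\not\sim y$, and they differ in finitely many places.

By (8), the slopes are

$$[0;D^2+D,1,D,m_1,D,m_2,\dots]\quad\text{and}\quad[0;D+1,D-1,1,D,m'_1,D,m'_2,\dots].$$

The denominators of their convergents are eventually $\dots,p_k,H_k,p_{k+1},\dots$ and $\dots,p_k,H'_k,p_{k+1},\dots$, respectively. For a continued fraction with denominators $q_n$ and partial quotients $a_n$, the best approximation property gives

$$q^2\|q\alpha\|\ge q_n^2\|q_n\alpha\|>\frac{q_n}{a_{n+1}+2}\qquad(q_n\le q<q_{n+1}).$$

Here $p_k/(D+2)\to\infty$, while $H_k/(m_k+2)$ and $H'_k/(m'_k+2)$ both tend to $D$. So both lower limits are at least $D$.

**Sharpness, part 2.** Start $x$ with the triple $(1,3,+1)$ and $y$ with $(2,1,+1)$. For $k\ge1$, take both signs to be $+1$. Choose first $j_k=p'_k$ and $j'_k=p_k$, and then $m_k=H'_k$ and $m'_k=H_k$.

For $k\ge1$, both words have $t_k=p_kp'_k$ and $s_k=H_kH'_k$. Their oc-sequences are therefore $1000Z$ and $1100Z$ for a common $Z$. ∎

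## 5. Proof of Theorem C

### Sufficiency

Assume that $m_k=1$ for infinitely many $k$. Let $x$ be any word with $\mathrm{oc}(x)=\mathrm{oc}(w)$, and put $u_k=x[0,\ell_k)$. By Lemma 1, $u_k$ occurs in $x$ at $p_k$ and at $p_{k+1}$, and

$$\lambda_x(r)\le\ell_k\qquad(0<r<p_{k+1}).\tag{13}$$

**Claim.** *For every $k$, the word $u_k$ also occurs in $x$ at $p_k+\mu_kH_k$.*

Let $P_k$ be the statement that $x_i=x_{i+H_k}$ for $0\le i<\ell_k-H_k$. It holds whenever $u_k$ has two occurrences at distance $H_k$. In particular, it holds if $m_k=1$.

Suppose that $P_{k+1}$ holds, and recall that $u_{k+1}$ has period $p_{k+1}$. We distinguish the two cases of (5).

- If $\sigma_k=+1$, then $\ell_{k+1}-H_{k+1}=\ell_k-H_k$ and $H_{k+1}\equiv H_k\pmod{p_{k+1}}$. Thus $x_i=x_{i+H_{k+1}}=x_{i+H_k}$ for $i<\ell_k-H_k$, which is $P_k$. The claim at $k$ is immediate, since $p_k+\mu_kH_k=p_{k+1}$.
- If $\sigma_k=-1$, then $\ell_{k+1}-H_{k+1}=\ell_k$ and $H_{k+1}\equiv p_{k+1}-H_k\pmod{p_{k+1}}$. Thus $x_i=x_{i+p_{k+1}-H_k}$ for $i<\ell_k$. So $u_k$ occurs at $p_{k+1}-H_k=p_k+\mu_kH_k$. Since it also occurs at $p_{k+1}$, we get $P_k$.

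Downward induction from arbitrarily large indices with $m_k=1$ proves the claim.

Now let $n\ge1$, with $p_k\le n<p_{k+1}$. Let $r$ be the largest of the numbers $p_k$ and $p_k+\mu_kH_k$ that does not exceed $n$. Then $n-r<\max(\mu_kH_k,H_k)$. By the claim and (13),

$$x_n=x_{n-r}\ \text{ if }n-r<\ell_k,\qquad x_n\ne x_{n-r}\ \text{ if }n-r=\ell_k.\tag{14}$$

The same rules hold for $w$.

*Part 1.* Let $x$ be over $\{a,b\}$, with $x_0=a$. We prove $x_n=w_n$ by induction on $n$. If $\mu_kH_k\le\ell_k+1$, then $n-r\le\ell_k$ by Lemma 4(3), and (14) determines $x_n$.

Otherwise $H_k=1$. If $n<p_k+\ell_k$, then $x_n=x_{n-p_k}=w_{n-p_k}=w_n$. If not, put $r=n-\ell_k$, so that $p_k\le r<p_{k+1}$. By (3) and (7), the word $w[0,\ell_k)$ occurs in $w$ at every position from $p_k$ to $p_{k+1}$. By the induction hypothesis, $x[r,n)=x[0,\ell_k)$. Then (13) gives $x_n\ne x_{\ell_k}$, and likewise $w_n\ne w_{\ell_k}$. Hence $x_n=w_n$.

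*Part 2.* The inequality $\mu_0H_0\le\ell_0=H_0-1$ forces $m_0=1$ and $\sigma_0=-1$. By Lemma 4(3), the first rule of (14) then applies to every $n\ge1$ except $n=j_0$, where the second rule applies. So $x$ begins with $x_0^{j_0}$ followed by a different letter. Every later letter is copied from an earlier position by the same rule as in $w$. Thus $x\sim w$.

### Necessity

**Lemma 6.** *If a nonempty word $g$ does not contain the letter $\xi$, then $u\xi$ is not a factor of $ugu$.*

*Proof.* A factor of length $|u|+1$ consists of a suffix of $u$, at least one letter of $g$, and a prefix of $u$. The suffix and prefix, which may be empty, have total length at most $|u|$. Hence the factor contains at most $|u|_\xi$ letters $\xi$. ∎

For a given $k$, let $u,\xi,\eta$ be as in (7). We also need this observation:

$$\text{if }H_k\ge2,\ \ 1\le i\le m_k\ \text{ and }\ n\ge2,\ \text{ then }\ W_k^i\ne u\eta^n.\tag{15}$$

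Indeed, otherwise $u\xi$ and $u\eta\eta$ are both factors of $w$. If $u$ had a suffix $\xi u'$, then the factors $\xi u'\xi$ and $u'\eta\eta$ would violate balance. So $u$ is a power of $\eta$, and hence so is $W_k$. But the letter counts of $W_k$ are coprime, since those of $W_k$ and $A_k$ have determinant $\pm1$. This gives $H_k=1$, a contradiction.

**Case 1: the condition on $\mu_kH_k$ fails for some $k$.** Put $A=A_k$, $W=W_k$ and $v=u\xi$. By (7), $W^{\mu_k}=ug$ with $g$ nonempty. The two letter images under $\phi_{k+1}$ are $Aug$ and $AugW$, in some order.

Let $\psi$ be obtained by replacing $g$ in both images by a word $g'$ of the same length. In part 1, take $g'=\eta^{|g|}$. In part 2, take $g'$ to be a power of a new letter.

We check that $\psi$, like $\phi_{k+1}$, is $(v,c_{k+1})$-marked. Both images begin with $Au$, hence with $v$. Since $Wv$ begins with $u$, every factor of length $|v|$ of $Aug'v$ or $Aug'Wv$ lies in one of three places:

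- the initial $Au$;
- the following $ug'u$, which starts at position $|A|$;
- the final $v$ or $Wv$, respectively.

The first and third are the same as for $\phi_{k+1}$, and the second contains no $v$ by Lemma 6. So $v$ occurs exactly at the cut points. By (7), the longest common prefix of $Aug'v$ and $Aug'Wv$ is $Aug'u$, which has length $c_{k+1}$.

Let $x=\psi(w^{(k+1)})$. Then $x$ and $w$ have the same cut points. At positive cut points $\lambda_x=\lambda_w$, and elsewhere both functions are at most $\ell_k$. The two words also share the prefix $Au$ of length $p_k+\ell_k$, so $\lambda_x(p)=\lambda_w(p)$ for $p\le p_k$. Hence they have the same records, and $\mathrm{oc}(x)=\mathrm{oc}(w)$.

In part 1 we have $H_k\ge2$ and $|g|\ge2$, so $g'\ne g$ by (15). Thus $x$ and $w$ are distinct binary words with the same first letter, and $x\not\sim w$. In part 2, the word $x$ contains $\xi$, $\eta$ and the new letter, so again $x\not\sim w$.

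**Case 2: $m_k\ge2$ for all $k\ge K$.** For such $k$, Lemma 4 gives

$$H_{k+1}\ge p_{k+1}-H_k\ge p_k+H_k\ge\ell_k+2,$$

and hence

$$s_{k+1}\ge2H_{k+1}\ge t_{k+1}+\ell_k+2=\ell_{k+1}+2.$$

So $H_k\ge2$ and $s_k-\ell_k\ge2$ for every $k\ge k_0:=K+1$.

We construct binary words $X_k$ of length $p_k+\ell_k$ and period $p_k$, starting with $X_{k_0}=w[0,p_{k_0}+\ell_{k_0})$. Given $X_k$, let $u\xi$ now denote its prefix of length $\ell_k+1$, and let $\eta$ be the letter other than $\xi$. Define $X_{k+1}$ to be the prefix of length $p_{k+1}+\ell_{k+1}$ of

$$\bigl(X_k\,\eta^{s_k-\ell_k}\bigr)^\omega.$$

The limit $x$ of these words satisfies

$$x[p_k,\,p_{k+1}+\ell_k)=u\,\eta^{s_k-\ell_k}u\qquad(k\ge k_0).$$

By Lemma 6, $\lambda_x\le\ell_k$ on $[p_k,p_{k+1})$, with equality at $p_k$. For $p<p_{k_0}$ we have $\lambda_w(p)<\ell_{k_0}$, so the common prefix $X_{k_0}$ gives $\lambda_x(p)=\lambda_w(p)$. Hence $\mathrm{oc}(x)=\mathrm{oc}(w)$.

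By (15), the words $x$ and $w$ differ on $[p_{k_0},p_{k_0+1})$. They have the same first letter, so $x\not\sim w$. ∎

### Proof of the Corollary

Rename the letters so that $w$ begins with $a$. Its slope is then $[0;2,1,1,\dots]$ or $[0;1,1,1,\dots]$, so the reduced product (8) contains no $L^2$.

By (2), $\hat\tau_k$ contains $L^{\mu_k}$, so $\mu_k\le1$. Lemma 4(3) gives $\mu_kH_k\le\ell_k+1$ for every $k$. Thus $w$ is determined among binary words unless $(m_k,\sigma_k)=(2,-1)$ for all large $k$.

In that case $\hat\tau_k=L^{j_k-1}ELELE$ for large $k$, and the absence of $L^2$ forces $j_k=2$ eventually. Only countably many parameter sequences are eventually equal to $(2,2,-1)$.

The constant sequence $(2,2,-1)$ gives the stated fixed point. It has $\hat\tau_k=(LE)^3$, hence the Fibonacci slope, and it is an exception by Theorem C. ∎

## 6. Proof of Theorem D

### Part 1

Let $\pi_0=\varepsilon,\pi_1,\dots$ be the palindromic prefixes of $w$, in order of length. We use the following facts from [4, 6, 7].

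- The word $w$ is uniformly recurrent, its set of factors is closed under reversal, and its left special factors are prefixes.
- The word $\pi_{n+1}$ is the shortest palindrome beginning with $\pi_n\delta_n$. It equals $\pi_n\delta_n\pi_n$ if $\delta_n$ does not occur in $\pi_n$, and has length at most $2|\pi_n|$ otherwise.
- Complete first returns to palindromes in $w$ are palindromes. In particular, $\pi_n$ occurs exactly twice in $\pi_{n+1}$.

The second occurrence of $\pi_n$ therefore starts at $r_n=|\pi_{n+1}|-|\pi_n|$, and it is followed by $\delta_{n+1}$. So $(r_n,|\pi_n|)$ is a record whenever $\delta_n\ne\delta_{n+1}$.

Every record has this form. Indeed, $w[0,\ell_k)$ is right special, so its reversal is a prefix of $w$. It is therefore some $\pi_n$, and then $p_k=r_n$ and $\delta_n\ne\delta_{n+1}$.

Suppose that $\mathrm{oc}(x)=\mathrm{oc}(w)$. By Lemma 1, the second occurrence of $x[0,|\pi_n|)$ also starts at $r_n$. Hence

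$$x_i=x_{i-r_n}\quad\text{and}\quad w_i=w_{i-r_n}\qquad(r_n\le i<|\pi_{n+1}|).$$

By the second fact, these relations cover every position $i$ except the first occurrences of the letters of $w$. Induction on $i$ gives $x=f(w)$ for a letter-to-letter map $f$. If $\delta_n\ne\delta_{n+1}$, then $\lambda_x(r_n)=|\pi_n|$, which says that $f(\delta_n)\ne f(\delta_{n+1})$. So $f$ is a proper colouring.

Conversely, let $f$ be a proper colouring and put $x=f(w)$. Then $\lambda_x(p_k)=\ell_k$ for every record $(p_k,\ell_k)=(r_n,|\pi_n|)$ of $w$. Since $p_{k+1}\le r_{n+1}\le|\pi_{n+1}|+1$, we have

$$s:=p_{k+1}-p_k\le\ell_k+1.$$

Write $x[0,\ell_k+1)=u\xi$. The word $Y=x[p_k,p_{k+1}+\ell_k)$ begins and ends with $u$, so it has period $s$. All its factors of length $s$ therefore have the same letter counts.

Now $Y$ begins with $u\eta$ for a letter $\eta\ne\xi$. The suffixes of length $s$ of $u\eta$ and $u\xi$ have different letter counts, so $Y$ does not contain $u\xi$. Thus $\lambda_x\le\ell_k$ on $[p_k,p_{k+1})$. The words $x$ and $w$ have the same records, and hence the same oc-sequence. ∎

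### Part 2

Fix a letter $a$. For a letter $e\ne a$ and $m\ge1$, let $\theta_{e,m}=R_e^mL_a$. Explicitly,

$$a\mapsto ae^m,\qquad e\mapsto ae^{m+1},\qquad e'\mapsto ae^me'e^m\quad(e'\ne a,e).$$

Given letters $e_k\ne a$ and integers $m_k\ge1$, put

$$\phi_k=\theta_{e_0,m_0}\cdots\theta_{e_{k-1},m_{k-1}},\qquad w=\lim\phi_k(a).$$

Then $w=\phi_k(ae_k\cdots)$ for every $k$. Lemma 2 applies inductively with $j=1$ and $Q=ae_k^{m_k}$. It shows that each $\phi_k$ is marked, and that the records of $w$ are

$$p_k=|\phi_k(a)|,\qquad \ell_k=p_1+\dots+p_k.$$

So $\mathrm{oc}(w)$ depends only on the differences $p_{k+1}-p_k=m_k|\phi_k(e_k)|$.

We now choose $m_k$ recursively as a function of $e_0,\dots,e_k$. Suppose the earlier exponents have been defined. Let $N_k$ be a common multiple of the finitely many numbers $|\phi_k(e_k)|$, taken over all choices of $e_0,\dots,e_k$, and put

$$m_k=N_k/|\phi_k(e_k)|.$$

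Then $p_{k+1}-p_k=N_k$ for every sequence $(e_k)$. All the resulting words therefore have the same oc-sequence.

If two sequences first differ at index $k$, their words are $\phi_k(ae_k\cdots)$ and $\phi_k(ae'_k\cdots)$ with the same $\phi_k$. These words are distinct, because a marked morphism is injective on infinite words.

Finally, restrict to sequences $(e_k)$ in which each letter other than $a$ occurs infinitely often. There are continuum many, since there are at least two such letters. Let $\hat w$ be the standard Arnoux–Rauzy word with directive word $e_0^{m_0}a\,e_1^{m_1}a\cdots$. For each $k$ we have $\hat w=\hat\phi_k(z_k)$, where $z_k$ contains every letter [6].

By Lemma 3, $\phi_k(z_k)$ is a suffix of $\hat w$, so $\phi_k(a)$ is a factor of $\hat w$. Thus every factor of $w$ is a factor of $\hat w$. Since $\hat w$ is uniformly recurrent, the two words have the same factors, and $w$ is an Arnoux–Rauzy word.

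Each isomorphism class over the fixed alphabet is finite, so we obtain continuum many classes. ∎
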